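\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Tverberg cores via constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological Tverberg theorem, Tverberg core, Kalai's cascade conjecture, constraint method, covering dimension.}
\subjclass[2020]{Primary 52A37; Secondary 52A35, 54F45, 55M20.}

\begin{document}

\begin{abstract}
Let $r$ be a prime power and let $f$ be a continuous map from a simplex of dimension $(r-1)(d+1)+t(k+1)$ to $\rr^d$. Sober\'on proved, using characteristic classes, that if the $r$-Tverberg points of $f$ form a set of dimension at most $k$, then one of them survives the deletion of any $t$ vertices. We give a short proof that uses the definition of covering dimension, the pigeonhole principle, and one application of the classical topological Tverberg theorem. We also shorten his proof of Kalai's cascade conjecture for sets whose Radon points have dimension $0$.
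\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve66} says that any $(r-1)(d+1)+1$ points of $\rr^d$ can be split into $r$ sets whose convex hulls share a point. When $r$ is a prime power, convexity can be traded for continuity. This was shown for primes by B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{BSS81}, and the general statement is known as the topological Tverberg theorem.

\begin{theorem}[\"Ozaydin 1987, Volovikov 1996 \cite{Oza87,Vol96}]\label{thm:tt}
Let $r$ be a prime power, $e$ a positive integer, and $N=(r-1)(e+1)$. Every continuous map from the $N$-dimensional simplex $\Delta^N$ to $\rr^e$ takes the same value at some $r$ points that lie in pairwise disjoint faces.
\end{theorem}

One can also ask about the set of all points where such overlaps occur. For a finite set $S\subset\rr^d$, let $T_r(S)$ consist of the points that lie in the convex hulls of $r$ pairwise disjoint subsets of $S$. Kalai's cascade conjecture predicts that these sets cannot all be small. Here $\dim\emptyset=-1$.

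\begin{conjecture}[Kalai 1974, see \cite{Kal00}]\label{conj:cascade}
Every finite set $S\subset\rr^d$ satisfies $\sum_{r=1}^{|S|}\dim T_r(S)\ge 0$.
\end{conjecture}

Motivated by this conjecture, Sober\'on \cite{Sob26} showed that a low-dimensional set of Tverberg points must contain a robust one, even for continuous maps. We phrase his definitions in coordinates. For a point $z$ of a simplex and a vertex $v$, write $\lambda_v(z)$ for the barycentric coordinate of $z$ at $v$. The \emph{support} of $z$ is the set of vertices $v$ with $\lambda_v(z)>0$.

\begin{definition}\label{def:core}
Let $f:\Delta^n\to\rr^d$ be continuous and fix $r$. A \emph{witness} for $p\in\rr^d$ is an $r$-tuple of points of $f^{-1}(p)$ with pairwise disjoint supports. Let $T_r(f)$ be the set of points that have a witness. For a set $A$ of vertices, let $Y_A$ be the set of points that have a witness whose supports all miss $A$. The $t$-th Tverberg $r$-core of $f$ is
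\[
C^t_r(f)=\bigcap_{|A|=t}Y_A .
\]
\end{definition}

The sets $T_r(f)$ and $Y_A$ are compact, since each is a finite union of intersections of images of faces. Dimension always means covering dimension: a compact set $Y$ has $\dim Y\le k$ if each finite open cover of $Y$ can be refined to a finite open cover in which no point belongs to more than $k+1$ sets.

Our purpose is to give a simple proof of the main theorem of \cite{Sob26}.

\begin{theorem}[Sober\'on 2026 \cite{Sob26}]\label{thm:main}
Let $r\ge2$ be a prime power, let $d,t\ge1$ and $k\ge0$ be integers, and put $n=(r-1)(d+1)+t(k+1)$. Every continuous map $f:\Delta^n\to\rr^d$ with $\dim T_r(f)\le k$ satisfies $C^t_r(f)\neq\emptyset$.
\end{theorem}

By a separate argument, we also shorten the proof of the second result of that paper.

\begin{theorem}[Sober\'on 2026 \cite{Sob26}]\label{thm:cascade}
Conjecture~\ref{conj:cascade} holds for every finite set $S\subset\rr^d$ with $\dim T_2(S)\le0$.
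\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It finds a non-zero \v{C}ech cohomology class on the space of Tverberg partitions modulo $(\mathbb Z_q)^m$, where $r=q^m$. This involves Bockstein homomorphisms, Thom classes, the cohomology ring of the group, and formulas for a Stiefel--Whitney or an Euler class, according to the parity of $q$. As noted in \cite{Sob26}, those tools also yield Theorem~\ref{thm:tt}. We use only the statement of Theorem~\ref{thm:tt}. We add some vertices to the simplex, append $t(k+1)$ explicit coordinates to $f$, and apply that theorem once. The deduction involves no cohomology, no group action, and no case distinction.

Appending a coordinate that must vanish by the pigeonhole principle is the constraint method of Gromov \cite[Section 2.9(c)]{Gro10} and of Blagojevi\'c, Frick, and Ziegler \cite{BFZ14}. Adding vertices while raising the dimension of the target appears in de Longueville's notes \cite[Proposition 2.5]{Lon01}. We start from the same kind of open cover of $T_r(f)$ as Sober\'on, and we color a refinement of it with $k+1$ colors, as in Ostrand's characterization of dimension \cite{Ost65}. Holmsen and Hubard \cite{HH26} recently used such a coloring, together with the HEX lemma, to reprove Karasev's topological centerpoint theorem \cite{Kar12} for triangulable targets. What we add is a constraint that forbids a vertex \emph{depending on the point of overlap}, and that costs only one vertex of $\Delta^n$.

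Section~\ref{sec:radon} shows the idea in the smallest case and is not needed later. The full proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:prelim} and~\ref{sec:main}. Section~\ref{sec:r1} treats $r=1$, Section~\ref{sec:cascade} proves Theorem~\ref{thm:cascade}, and Section~\ref{sec:remarks} contains remarks.

\section{Radon partitions}\label{sec:radon}

Take $r=2$, $t=1$, and $k=0$, so that $n=d+2$. Suppose that the core is empty. Then the sets $T_2(f)\setminus Y_{\{v\}}$ form an open cover of $T_2(f)$. Since $k=0$, this cover is refined by a partition of $T_2(f)$ into relatively open, hence compact, pieces $K_1,\dots,K_m$. For each piece $K_\ell$ there is a vertex $v_\ell$ used by every witness for every point of $K_\ell$.

Choose continuous functions $\varphi_\ell:\rr^d\to[0,\infty)$ such that $\varphi_\ell$ is positive on $K_\ell$ and no two of them are positive at the same point. Put
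\[
h(z)=\sum_{\ell=1}^m\varphi_\ell(f(z))\,\lambda_{v_\ell}(z).
\]
Theorem~\ref{thm:tt}, applied to $(f,h):\Delta^{d+2}\to\rr^{d+1}$, gives a witness $(z_1,z_2)$ for some point $p$ such that $h(z_1)=h(z_2)$. If $p\in K_\ell$, this equation says that $\lambda_{v_\ell}(z_1)=\lambda_{v_\ell}(z_2)$. The supports are disjoint, so one side is zero, and hence both are. The witness does not use $v_\ell$, a contradiction.

In general we need $t(k+1)$ functions like $h$. Theorem~\ref{thm:tt} asks for $r-1$ extra vertices for each of them, while $\Delta^n$ has only one to spare for each. We will supply the other $r-2$ ourselves, and the same function will keep them out of the witness.

\section{Topological preliminaries and notation}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. The following lemma provides the functions $\varphi_\ell$ when $k$ is arbitrary. It is a version of Ostrand's colored covers \cite{Ost65}. The formula in its proof is a standard one; compare \cite[Lemma 5.9]{MS74}.

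\begin{lemma}\label{lem:colors}
Let $Y\subset\rr^d$ be compact with $\dim Y\le k$, and let $\mathcal U$ be a finite cover of $Y$ by relatively open sets. There is a finite family $\Phi=\Phi_1\cup\dots\cup\Phi_{k+1}$ of continuous functions $\rr^d\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] for every $p\in\rr^d$ and every $j$, at most one member of $\Phi_j$ is positive at $p$;
\item[(b)] for every $p\in Y$, some member of $\Phi$ is positive at $p$;
\item[(c)] for every $\varphi\in\Phi$, the set $\{p\in Y:\varphi(p)>0\}$ lies in a member of $\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Refine $\mathcal U$ to an open cover $W_1,\dots,W_m$ of $Y$ in which no point belongs to more than $k+1$ sets. For $p\in\rr^d$ let $g_i(p)=\dist(p,Y\setminus W_i)$, or $g_i(p)=1$ if $W_i=Y$. A point $p\in Y$ has $g_i(p)>0$ exactly when $p\in W_i$. For a non-empty set $I\subset[m]$ define
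\[
\varphi_I=\max\Bigl\{0,\ \min_{i\in I}g_i-\max_{i\notin I}g_i\Bigr\},
\]
where a maximum over no indices is $0$. Let $\Phi_j=\{\varphi_I:|I|=j\}$.

If $I\neq J$ have the same size, choose $i\in I\setminus J$ and $i'\in J\setminus I$. Then $\varphi_I(p)>0$ implies $g_i(p)>g_{i'}(p)$, while $\varphi_J(p)>0$ implies the opposite inequality. This proves (a). For (b), take $I=\{i:p\in W_i\}$, which has between $1$ and $k+1$ elements. For (c), choose any $i\in I$. Since $\varphi_I\le g_i$, the points of $Y$ where $\varphi_I$ is positive lie in $W_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=T_r(f)$ and suppose that $C^t_r(f)=\emptyset$. Then the sets $Y\setminus Y_A$ with $|A|=t$ form a finite open cover of $Y$. Apply Lemma~\ref{lem:colors} to this cover. By (c), for each $\varphi\in\Phi$ we can choose a set $A_\varphi=\{a(\varphi,1),\dots,a(\varphi,t)\}$ of vertices of $\Delta^n$ such that
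\begin{equation}\label{eq:blocked}
p\in Y\ \text{ and }\ \varphi(p)>0\quad\Longrightarrow\quad p\notin Y_{A_\varphi}.
\end{equation}

Let $L=t(k+1)$. For each of the $L$ pairs $(j,s)\in[k+1]\times[t]$, add to $\Delta^n$ a separate set $B_{j,s}$ of $r-2$ new vertices. This makes $\Delta^n$ a face of a simplex $\Delta^N$ with
\[
N=n+(r-2)L=(r-1)(d+L+1).
\]
Extend $f$ to a continuous map $\bar f:\Delta^N\to\rr^d$ by composing it with an affine retraction $\Delta^N\to\Delta^n$. For each pair $(j,s)$ define a continuous function on $\Delta^N$ by
\begin{equation}\label{eq:constraint}
h_{j,s}(z)=\sum_{b\in B_{j,s}}\lambda_b(z)+\sum_{\varphi\in\Phi_j}\varphi\bigl(\bar f(z)\bigr)\,\lambda_{a(\varphi,s)}(z).
\end{equation}
Together, $\bar f$ and these functions form a map $\Delta^N\to\rr^{d+L}$. By Theorem~\ref{thm:tt}, there are points $z_1,\dots,z_r\in\Delta^N$ with pairwise disjoint supports and a point $p\in\rr^d$ such that
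\[
\bar f(z_1)=\dots=\bar f(z_r)=p
\qquad\text{and}\qquad
h_{j,s}(z_1)=\dots=h_{j,s}(z_r)\quad\text{for all }j,s.
\]

Fix $(j,s)$. By (a), at most one $\varphi\in\Phi_j$ is positive at $p$. So on the fiber $\bar f^{-1}(p)$, the function $h_{j,s}$ is a linear combination of the coordinates of at most $(r-2)+1=r-1$ fixed vertices. One of the $r$ disjoint supports misses all these vertices. Hence $h_{j,s}$ vanishes at one of the points $z_i$, and therefore at all of them. The terms of \eqref{eq:constraint} are non-negative, so every term vanishes at every $z_i$. This holds for all pairs $(j,s)$.

The first sums in \eqref{eq:constraint} now show that no $z_i$ uses a new vertex. Thus $z_1,\dots,z_r$ lie in $\Delta^n$ and form a witness for $p$, so $p\in Y$. By (b), there are $j$ and $\varphi\in\Phi_j$ with $\varphi(p)>0$. The second sums then give $\lambda_{a(\varphi,s)}(z_i)=0$ for all $s\in[t]$ and $i\in[r]$. This means that $p\in Y_{A_\varphi}$, which contradicts \eqref{eq:blocked}.
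\end{proof}

\section{The case $r=1$}\label{sec:r1}

For $r=1$ we cannot add $r-2$ vertices. The same constraints still work if we lift them to the sphere used by Karasev \cite{Kar12}. We then need the Borsuk--Ulam theorem, which says that every continuous odd map $S^n\to\rr^n$ has a zero.

\begin{theorem}[Karasev 2012 \cite{Kar12}]
Let $d,t\ge1$ and $k\ge0$ be integers, and put $n=t(k+1)$. Every continuous map $f:\Delta^n\to\rr^d$ with $\dim f(\Delta^n)\le k$ satisfies $C^t_1(f)\ne\emptyset$.
\end{theorem}

\begin{proof}
Suppose not. With $Y=T_1(f)=f(\Delta^n)$, choose $\Phi$ and sets $A_\varphi$ satisfying \eqref{eq:blocked} as before. Index the coordinates of $S^n\subset\rr^{n+1}$ by the vertices of $\Delta^n$, and define $\pi:S^n\to\Delta^n$ by $\lambda_v(\pi(y))=y_v^2$. The $n$ functions
\[
y\mapsto\sum_{\varphi\in\Phi_j}\varphi\bigl(f(\pi(y))\bigr)\,y_{a(\varphi,s)},\qquad (j,s)\in[k+1]\times[t],
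\]
are continuous and odd, so they have a common zero $y$. Let $p=f(\pi(y))\in Y$. By (b), some $\varphi$ in some $\Phi_j$ is positive at $p$, and by (a) it is the only such member of $\Phi_j$. Hence $y_{a(\varphi,s)}=0$ for all $s$. So $p\in Y_{A_\varphi}$, which contradicts \eqref{eq:blocked}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cascade}}\label{sec:cascade}

The reduction to a single Radon point and the count of dimensions below are taken from \cite{Sob26}. We replace the analysis of a hyperplane arrangement given there by an observation on the vertices of a polytope.

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Let $S=\{x_1,\dots,x_m\}$ be non-empty, with affine span of dimension $a$. It suffices to show that $T_{m-a}(S)\neq\emptyset$. Indeed, the first term of the sum in Conjecture~\ref{conj:cascade} is $a$, and then at most $a$ terms equal $-1$. The case $m-a=1$ is trivial and the case $m-a=2$ is Radon's theorem, so assume that $m-a\ge3$.

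The space $W=\{\alpha\in\rr^m:\sum_i\alpha_i=0,\ \sum_i\alpha_ix_i=0\}$ has dimension $m-a-1\ge2$, so $X=\{\alpha\in W:\sum_i|\alpha_i|=2\}$ is connected. Write $\alpha=\alpha^+-\alpha^-$ for the decomposition into positive and negative parts. The map $\alpha\mapsto\sum_i\alpha_i^+x_i=\sum_i\alpha_i^-x_i$ sends $X$ continuously into the compact set $T_2(S)$ of dimension $0$, so it is constant. Translate $S$ so that its value is $0$. Then for every $\alpha\in X$, both $\alpha^+$ and $\alpha^-$ belong to the polytope
\[
P=\Bigl\{\mu\in[0,\infty)^m:\ \sum_i\mu_i=1,\ \sum_i\mu_ix_i=0\Bigr\}.
\]
So the differences of points of $P$ span $W$, and $P$ has at least $\dim W+1=m-a$ vertices.

Let $\mu\ne\nu$ be vertices of $P$. Since $\mu-\nu\in W\setminus\{0\}$, the vector $(\mu-\nu)^+$ is a positive multiple of a point $\mu'\in P$, and $\supp\mu'\subset\supp\mu$. Then $\mu\pm\varepsilon(\mu'-\mu)\in P$ for small $\varepsilon>0$, which forces $\mu'=\mu$. Hence $\mu_i>\nu_i$ for all $i\in\supp\mu$. By symmetry, $\nu_i>\mu_i$ for all $i\in\supp\nu$, so the two supports are disjoint. The vertices of $P$ therefore give $m-a$ pairwise disjoint subsets of $S$, each with $0$ in its convex hull.
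\end{proof}

\section{Remarks}\label{sec:remarks}

The functions \eqref{eq:constraint} need not be affine when $f$ is. So we cannot replace Theorem~\ref{thm:tt} by Tverberg's original theorem, and our proof does not answer the following question. The same obstacle is met in \cite[Section 4]{BFZ14}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for affine maps when $r$ is not a prime power?
\end{problem}

\subsection{On the prime power condition}

For continuous maps the condition on $r$ is needed already when $k=0$. This follows from a cone construction like the one in \cite[Proposition 2.5]{Lon01}. If $r\ge2$ is not a prime power, then for some $d$ there is a continuous map $g:\Delta^{(r-1)(d+1)}\to\rr^d$ with $T_r(g)=\emptyset$ \cite{Fri15,MW14}. Join its domain with a simplex $\sigma$ on $r-1+t$ new vertices, to obtain $\Delta^n$ with $n=(r-1)(d+2)+t$. Define $f:\Delta^n\to\rr^{d+1}$ by
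\[
f\bigl((1-\tau)x+\tau y\bigr)=\bigl((1-\tau)g(x),\tau\bigr),
\qquad x\in\Delta^{(r-1)(d+1)},\ y\in\sigma,\ \tau\in[0,1].
\]
A witness for a point with $\tau<1$ would give a witness for $g$, so $T_r(f)$ is the single point $(0,1)$. Its preimage is $\sigma$. Deleting $t$ vertices of $\sigma$ leaves only $r-1$, so $C^t_r(f)=\emptyset$.

For prime powers, the same construction shows that Theorem~\ref{thm:main} implies Theorem~\ref{thm:tt}. Any proof of Theorem~\ref{thm:main} must therefore either quote the topological Tverberg theorem or, in effect, reprove it.

\end{document}
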